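\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{fullpage,mathtools,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\HL}{H^{\mathrm{L}}}
\newcommand{\HR}{H^{\mathrm{R}}}
\newcommand{\HF}{H^{\mathrm{full}}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{$q$-deformed Haldane--Shastry at roots of unity:\\ exact spectrum and Jordan blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

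\begin{abstract}
The $q$-deformed Haldane--Shastry spin chain has been solved for generic~$q$. We remove the genericity assumption. Let $N$ be the number of sites and $\ell$ the order of $q^2$, and suppose that $\ell\nmid N$, so that the Hamiltonians are finite.

We determine the joint generalised eigenspaces, which are labelled by explicit classes of motifs. The generic solution, including its Macdonald eigenvectors, survives whenever $\ell>N$. The chiral and full Hamiltonians are diagonalisable if and only if $\ell=2$ or $\ell>N$. In all other cases their Jordan blocks in the $M$-particle sector have size at most $\lfloor M^2/4\rfloor+1$, and this size is attained as soon as $N\geq \ell\,(M-1)+2$. On the whole chain the largest block of a chiral Hamiltonian has size of order $N(N-\ell)/\ell$. The main tool is a grading on the frozen polynomial representation of the affine Hecke algebra.
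\end{abstract}

\maketitle

\section{Overview and main results}\label{s:intro}

\noindent
The $q$-deformed Haldane--Shastry chain \cite{BGHP93,Ugl95,Lam18} is an integrable long-range spin chain of \textsc{xxz} type. For generic $q$, Lamers, Pasquier and Serban \cite{LPS22} described its complete spectrum and expressed its highest-weight eigenvectors through Macdonald polynomials. They left roots of unity aside. We show that at most roots of unity of order less than the length, the Hamiltonian ceases to be diagonalisable, and we measure by how much.

We recall the generic solution in \S\ref{s:recap}, state our results in \S\ref{s:results}, and describe the method in \S\ref{s:plan}. Throughout, $t=q^2$, $[n]=(q^n-q^{-n})/(q-q^{-1})$ and $\omega=\mathrm{e}^{2\pi\mathrm{i}/N}$. We write $\ind_{P}$ for $1$ or $0$ according as $P$ is true or false.

\subsection{Recap of the generic case}\label{s:recap}

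\subsubsection{Abelian symmetries}
The space $\cH=(\C^2)^{\otimes N}$ is the sum of the sectors $\cH_M$, spanned by the vectors $|I\rangle$ with down spins at an $M$-element set $I$ of sites. The Temperley--Lieb generator $e^{\mathrm{sp}}_i$ acts on sites $i,i+1$. It kills parallel spins and has matrix $\bigl(\begin{smallmatrix}q^{-1}&-1\\-1&q\end{smallmatrix}\bigr)$ on $\uparrow\downarrow,\downarrow\uparrow$. With $\check R_i(u)=1-\frac{u-1}{qu-q^{-1}}\,e^{\mathrm{sp}}_i$, the left Hamiltonian is
\begin{equation}\label{eq:HL}
\HL=\frac{[N]}{N}\sum_{i<j}\frac{\omega^{i+j}\;X_{ij}^{-1}\,e_i^{\mathrm{sp}}\,X_{ij}}{(q\omega^i-q^{-1}\omega^j)(q\omega^j-q^{-1}\omega^i)}\,,
\qquad X_{ij}=\check R_{i+1}(\omega^{i+1-j})\cdots\check R_{j-1}(\omega^{-1})\,.
\end{equation}
Its mirror image $\HR$ is likewise a combination of conjugates of the $e^{\mathrm{sp}}_i$ by products of $R$-matrices, and $\HF=(\HL+\HR)/2$. The chiral Hamiltonians belong to a commuting family $H_1=\HL,H_2,\dots,H_{N-1}=\HR$, see \eqref{eq:freeze}. All of these are rational in $q$ and regular when $t^N\neq1$.

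\begin{definition}
A \emph{motif} is a set $\mu=\{\mu_1<\dots<\mu_M\}\subset\{1,\dots,N-1\}$ without consecutive elements. Put $|\mu|=\sum_m\mu_m$ and $\mult(\mu)=\prod_{m=0}^M(\mu_{m+1}-\mu_m-1)$, where $\mu_0=-1$ and $\mu_{M+1}=N+1$.
\end{definition}

For generic $q$ the space $\cH$ is a direct sum of joint eigenspaces, one of dimension $\mult(\mu)$ for each motif \cite{Ugl95,LPS22}. The eigenvalue $E_r(\mu)$ of $H_r$ has the form $\sum_m\varepsilon_r(\mu_m)$. For the three Hamiltonians above,
\begin{equation}\label{eq:disp}
\varepsilon^{\mathrm L}(n)=\frac{q^{N-n}[n]-n[N]/N}{q-q^{-1}}\,,\qquad
\varepsilon^{\mathrm R}(n)=\varepsilon^{\mathrm L}(n)\big|_{q\mapsto q^{-1}}=\varepsilon^{\mathrm L}(N-n)\,,\qquad
\varepsilon^{\mathrm{full}}(n)=\frac{[n][N-n]}{2}\,.
\end{equation}

\subsubsection{Explicit eigenvectors}
Let $s_i$ exchange $z_i$ and $z_{i+1}$, and consider the Hecke generators
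\begin{equation}\label{eq:T}
T_i=q+\frac{qz_i-q^{-1}z_{i+1}}{z_i-z_{i+1}}\,(s_i-1)\,.
\end{equation}
A polynomial $f$ that is symmetric in $z_1,\dots,z_M$ and in $z_{M+1},\dots,z_N$ determines the vector
\begin{equation}\label{eq:Ev}
\Ev(f)=\sum_{I=\{i_1<\dots<i_M\}}\bigl((T_{i_1-1}\cdots T_1)\cdots(T_{i_M-1}\cdots T_M)f\bigr)(\omega,\omega^2,\dots,\omega^N)\;|I\rangle\,.
\end{equation}
Let $W_M$ be the space of symmetric polynomials in $z_1,\dots,z_M$ of degree at most $N-2M+1$ in each variable. Define $\iota\colon W_M\to\cH_M$ by
\[
\iota(g)=\Ev(\Delta\,g)\,,\qquad \Delta=\prod_{1\le m<n\le M}(qz_m-q^{-1}z_n)(q^{-1}z_m-qz_n)\,.
\]
For any set $\mu$ of $M$ non-negative integers without consecutive elements, write
\[
P[\mu]=P_\nu(z_1,\dots,z_M;t,t^2)\,,\qquad \nu_m=\mu_{M+1-m}-2(M-m)\,,
\]
for the Macdonald polynomial \cite{Mac95}. For generic $q$ the $P[\mu]$ with $\mu\subset\{0,\dots,N-1\}$ form a basis of $W_M$. The main theorem of \cite{LPS22} says that for such $q$ the highest-weight eigenvector with motif $\mu$ is $\iota(P[\mu])$.

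\subsection{Arbitrary $q$}\label{s:results}
Let $\ell$ be the order of $t$. The symbol $\equiv$ denotes congruence modulo $\ell$, which is equality if $\ell=\infty$. \emph{We assume $t^N\neq1$}. This leaves out only the isotropic points $t=1$ and the values at which denominators in \eqref{eq:HL} vanish; for the latter see \S\ref{s:poles}.

The closest earlier work concerns $\ell=2$. For odd $N$, Ben Moussa, Lamers, Serban and Toufik \cite{BLST24} described the chain at $q=\mathrm i$ by fermions, and proposed studying other roots of unity. For even $N$ the charges diverge at $q=\mathrm i$. After renormalisation they are nilpotent, with Jordan blocks of size up to $N/2+1$ according to numerical evidence \cite{BLS24}. We know of no treatment of $3\le\ell<N$.

\subsubsection{Abelian symmetries}
At a root of unity the Hamiltonians remember only part of a motif.

\begin{definition}
For a residue $a$ let $n_a(\mu)=\#\{m:\mu_m\equiv a\}$. Two motifs lie in the same \emph{class} if they have the same values of
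\begin{equation}\label{eq:charges}
\cN_a(\mu)=n_a(\mu)-\ind_{a\equiv N}\,\frac{|\mu|}{N}\qquad\text{for all } a\not\equiv0\,.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:classes}
\textbf{\textup{i.}} The linear span of the $H_r$ contains diagonalisable operators $\cN_a$, $a\not\equiv0$, whose joint eigenspaces are the joint generalised eigenspaces of the $H_r$.

\textbf{\textup{ii.}} There is exactly one such space $\cH^c$ for each class $c$, of dimension $\sum_{\mu\in c}\mult(\mu)$. On it the only eigenvalues of $\cN_a$ and $H_r$ are $\cN_a(\mu)$ and $E_r(\mu)$, for any $\mu\in c$.

\textbf{\textup{iii.}} If $\ell>N$ then each class is a single motif, and the $H_r$ act on $\cH^c$ by scalars.
\end{theorem}

\noindent We prove this in \S\ref{s:charges}. For fixed finite $\ell$ there are only $O(N^\ell)$ classes, whereas the number of motifs grows exponentially.

\subsubsection{Explicit eigenvectors}
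The polynomial $P[\mu]$ can have poles at roots of unity, but the map $\iota$ does not degenerate.

\begin{theorem}\label{thm:vectors}
\textbf{\textup{i.}} The map $\iota$ is injective, and its image is preserved by all $H_r$. For homogeneous $g\in W_M$,
\begin{equation}\label{eq:intertwine}
\HL\,\iota(g)=\frac{q^N}{(q-q^{-1})^2}\,\iota\bigl(Mg-\mathcal Dg\bigr)-\frac{[N]}{N}\,\frac{\deg g+M(M-1)}{q-q^{-1}}\,\iota(g)\,,
\end{equation}
where $\mathcal Dg=\sum_m\prod_{n\neq m}\frac{t^{-2}z_m-z_n}{z_m-z_n}\;g|_{z_m\mapsto z_m/t}$ is a Macdonald operator.

\textbf{\textup{ii.}} If $\ell>N$ then for every motif $\mu$ the vector $\iota(P[\mu])$ is finite and nonzero, and has eigenvalues $E_r(\mu)$.
\end{theorem}

\noindent The proof is in \S\ref{s:vectors}. So for the joint spectrum and the eigenvectors of \cite{LPS22}, `generic' may be replaced by the explicit condition $\ell>N$.

\subsubsection{Jordan blocks}
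Our main results describe what happens for smaller $\ell$.

\begin{theorem}\label{thm:diag}
Each of $\HL$, $\HR$ and $\HF$ is diagonalisable if and only if $\ell=2$ or $\ell>N$. In those cases all $H_r$ are diagonalisable.
\end{theorem}

The spectrum of $\HF$ is real for $|q|=1$, by \eqref{eq:disp}. This gives the following.

\begin{corollary}
For $|q|=1$ there is an inner product for which $\HF$ is hermitian if and only if $\ell=2$ or $\ell>N$.
\end{corollary}

\begin{theorem}\label{thm:blocks}
Let $3\le\ell<N$.

\textbf{\textup{i.}} The Jordan blocks on $\cH_M$ of any polynomial in the $H_r$ have size at most
\[
\lfloor M^2/4\rfloor+1\,.
\]

\textbf{\textup{ii.}} If $N\geq\ell\,(M-1)+2$ then each of $\HL$, $\HR$ and $\HF$ has a block of exactly this size on $\cH_M$.

\textbf{\textup{iii.}} Let $L$ be the size of the largest Jordan block of $\HL$, or of $\HR$, on $\cH$. If $N\geq\ell+2$ then
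\begin{equation}\label{eq:uniform}
\frac1{20}\,\frac{(N-1)(N-1-\ell)}{\ell}\;\le\;L-1\;\le\;3\,\frac{(N-1)(N-1-\ell)}{\ell}\,.
\end{equation}
For fixed $\ell$ and $N\to\infty$,
\begin{equation}\label{eq:asymp}
\frac{\lfloor \ell/3\rfloor}{4\,\ell^2}\,N^2-O(N)\;\le\;L\;\le\;\frac{N^2}{8\,\ell}+O(N)\,.
\end{equation}
\end{theorem}

\noindent The upper bounds are proved in \S\ref{s:upper}. The lower bounds and Theorem~\ref{thm:diag} are proved in \S\ref{s:lower}.

\begin{remarks}
\textbf{i.}~The upper bounds hold on the entire sector, not just on the image of $\iota$.

\textbf{ii.}~In the quantum-group invariant open \textsc{xxz} chain the blocks found at roots of unity have size two \cite{GHNS15}. Blocks of quadratic size are known for the eclectic chain, whose Hamiltonian is nilpotent \cite{ACS21}.

\textbf{iii.}~We do not obtain the full Jordan normal form. The multiplicities of the blocks remain open, and so does the exact constant in \eqref{eq:asymp}. When $3\mid\ell$ our two constants differ by a factor $3/2$.
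\end{remarks}

\subsubsection{Examples}
Take $M=2$ and $N\geq5$, and put $g=z_1^2+z_1z_2+z_2^2$. Then \eqref{eq:intertwine} gives
\[
\HL\iota(g)=\varepsilon^{\mathrm L}(4)\,\iota(g)-q^{N-4}\,\iota(z_1z_2)\,,\qquad
\HL\iota(z_1z_2)=\bigl(\varepsilon^{\mathrm L}(4)+q^{N-4}[3]\bigr)\,\iota(z_1z_2)\,.
\]
For $\ell=3$ we have $[3]=0$, and this is a Jordan block. More generally, for $\ell=3$ and $(N,M)=(5,2)$, $(8,3)$, $(11,4)$, $(14,5)$ the largest block on $\cH_M$ has size $2$, $3$, $5$, $7$.

The shortest non-diagonalisable chain has $N=4$ and $\ell=3$. There the empty motif and $\{1,3\}$ form one class. In particular the condition $q^N\neq1$ in Theorem~1.1(iii) of \cite{LPS22} does not suffice for the energy to determine the motif; the proof given there treats $q$ as an indeterminate.

\subsection{Plan of proofs}\label{s:plan}
We replace $q$ by $q\,\mathrm e^\eta$ with $\eta$ a formal variable. Over Laurent series in $\eta$ the Hamiltonians are diagonal in a basis made from nonsymmetric Macdonald polynomials. This generic diagonalisation goes back to Uglov \cite{Ugl95}. The Jordan blocks at $\eta=0$ are governed by the position, relative to this basis, of the lattice of vectors that are regular at $\eta=0$.

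For a suitable normalisation of the basis, this lattice is graded by the powers of $\eta$. Here we borrow the idea behind the gradings of Hecke algebras of Brundan--Kleshchev and Rouquier \cite{BK09,Rou08}, in the seminormal form used by Hu and Mathas \cite{HM16}. The descent monomials of Garsia and Stanton \cite{GS84} then give the degrees. Up to a constant these count the edges of a triangle-free graph on $M$ vertices, which explains the number $\lfloor M^2/4\rfloor$. For the lower bounds we use the Pieri rule to express a matrix element of a high power of the Hamiltonian through degrees of Grassmannians.

\subsection{Outline}
In \S\ref{s:setup} we collect the known results that we need. All theorems are proved in \S\ref{s:proofs}.

\section{Algebraic setup}\label{s:setup}

\noindent
From now on $q_0$ is the value under study and $t_0=q_0^2$ has order $\ell$. We work over $\cO=\C[[\eta]]$ with $q=q_0\,\mathrm e^\eta$. In $\K=\C(\!(\eta)\!)$ the element $q$ is transcendental over $\C$, so the generic theory applies. For $n\neq0$ the $\eta$-adic valuation of $[n]$ is $\ind_{n\equiv0}$.

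\begin{lemma}\label{lem:proj}
Consider finitely many commuting endomorphisms of a free $\cO$-module of finite rank, diagonalisable over $\K$ with eigenvalues in $\cO$. The projector onto the sum of the joint eigenspaces with prescribed eigenvalues modulo $\eta$ is a polynomial in these endomorphisms with coefficients in $\cO$.
\end{lemma}

\begin{proof}
If $x-x'$ is a unit of $\cO$ then $y-x$ and $y-x'$ are comaximal in $\cO[y]$. Apply the Chinese remainder theorem to each endomorphism and multiply the resulting projectors.
\end{proof}

\subsection{Polynomial side}\label{s:pol}
We follow the conventions of \cite[\S2.1]{LPS22}. With a further parameter $p$, put
\[
(\pi f)(z)=f(pz_N,z_1,\dots,z_{N-1})\,,\qquad
Y_i=T_i\cdots T_{N-1}\,\pi\,T_1^{-1}\cdots T_{i-1}^{-1}\,,\qquad \Phi=z_N\,\pi\,.
\]
The $Y_i$ commute, and the elementary symmetric polynomials $e_r(Y)$ commute with all $T_i$. Set $y_i=q^{N+1-2i}$.

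For $\alpha\in\mathbb Z_{\geq0}^N$ let $\alpha^+$ be its decreasing rearrangement. Let $w^\alpha\in\mathfrak S_N$ be the permutation with $\alpha_i=\alpha^+_{w^\alpha_i}$ that numbers equal entries from left to right. Write $\alpha\prec\beta$ if $(|\alpha|,\alpha^+,\alpha)$ is lexicographically smaller than $(|\beta|,\beta^+,\beta)$. The nonsymmetric Macdonald polynomials \cite{Che95} satisfy
\begin{equation}\label{eq:E}
E_\alpha=z^\alpha+\text{lower monomials}\,,\qquad Y_i\,E_\alpha=p^{\alpha_i}\,y_{w^\alpha_i}\,E_\alpha\,.
\end{equation}
They are generated from $E_0=1$ by the recursion of Knop and Sahi \cite{Kno97,Sah96}. Apart from monomials, its denominators are $1-p^kt^m$ with $m\geq1$. Hence the $E_\alpha$ are regular at $p=1$. There the recursion reads, with $d=w^\alpha_{i+1}-w^\alpha_i$,
\begin{equation}\label{eq:KS}
\begin{aligned}
\Phi\,E_\alpha&=E_{(\alpha_2,\dots,\alpha_N,\alpha_1+1)}\,,\\
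T_i\,E_\alpha&=q\,E_\alpha&&\text{if }\alpha_i=\alpha_{i+1}\,,\\
(T_i+q^{-1})\,E_\alpha&=\frac{[d+1]}{[d]}\,E_\alpha+q\,E_{s_i\alpha}&&\text{if }\alpha_i<\alpha_{i+1}\,.
\end{aligned}
\end{equation}
Define
\[
h_r=\frac1{q-q^{-1}}\Bigl(\frac{\partial e_r(Y)}{\partial p}\Big|_{p=1}-\frac rN\,e_r(y)\sum_iz_i\,\partial_{z_i}\Bigr)\,.
\]
At $p=1$ the operator $e_r(Y)$ is the scalar $e_r(y)$, by \eqref{eq:E}. Differentiating its eigenvalue equation therefore shows that $E_\alpha|_{p=1}$ is an eigenvector of $h_r$, with eigenvalue
\begin{equation}\label{eq:eigen}
\frac1{q-q^{-1}}\sum_{i=1}^N\Bigl(\lambda_i-\frac{|\lambda|}N\Bigr)\,y_i\,e_{r-1}(y_1,\dots,\widehat{y_i},\dots,y_N)\,,\qquad\lambda=\alpha^+\,.
\end{equation}
For $D\subset\{1,\dots,N-1\}$ put $\lambda(D)_i=\#\{n\in D:n\geq i\}$. The energy $E_r(\mu)$ is \eqref{eq:eigen} at $\lambda=\lambda(\mu)$. From here on $p=1$.

\subsection{Spin side}\label{s:spin}
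Let $\cI$ be the ideal generated by $e_1(z),\dots,e_{N-1}(z)$ and $e_N(z)+(-1)^N$. The quotient $\Lambda=\cO[z_1,\dots,z_N]/\cI$ is the ring of $\cO$-valued functions on the $N!$ orderings of the $N$th roots of unity. It is graded by the polynomial degree modulo $N$. The operators $T_i$, $Y_i$ and $\Phi$ commute with multiplication by symmetric polynomials, so they act on $\Lambda$. Let $\Lambda_M\subset\Lambda$ consist of the invariants of $\mathfrak S_M\times\mathfrak S_{N-M}$. These are the functions on $M$-element sets of $N$th roots of unity.

\begin{lemma}\label{lem:Ev}
The map $\Ev$ induces an isomorphism $\Lambda_M\to\cH_M\otimes\cO$.
\end{lemma}

\begin{proof}
Insert \eqref{eq:T} in \eqref{eq:Ev}. The coefficient of $|I\rangle$ becomes a combination of the values of $f$ at the sets $\{\omega^i:i\in I'\}$ with $I'\le I$ componentwise. The term $I'=I$ carries a product of factors $(q\omega^k-q^{-1})/(\omega^k-1)$ with $N\nmid k$. These are units because $t_0^N\neq1$.
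\end{proof}

We use two results of \cite{LPS22}. The first is the construction of the Hamiltonians by freezing \cite[\S1.3.4, \S3.2.1]{LPS22}: for $f$ as in \eqref{eq:Ev},
\begin{equation}\label{eq:freeze}
H_r\,\Ev(f)=\Ev(h_rf)\,.
\end{equation}
We accordingly identify $\cH_M\otimes\cO$ with $\Lambda_M$. The chain at $q_0$ is then $\Lambda_M/\eta\Lambda_M$.

The second is the reduction to $M$ variables \cite[end of \S3.2.3]{LPS22}: for $\mu\subset\{0,\dots,N-1\}$ with $M$ elements, none consecutive,
\begin{equation}\label{eq:reduction}
(Y_1+\dots+Y_M)\,\Delta P[\mu]=\Bigl(\sum_my_{\mu_m+1}\Bigr)\,\Delta P[\mu]\qquad\text{in }\Lambda\otimes\K\,.
\end{equation}
It is stated there as an identity after evaluation. Its proof uses only the values of the symmetric polynomials, so it holds for every ordering of the roots of unity.

\section{Derivations}\label{s:proofs}

\subsection{A seminormal basis}\label{s:basis}
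View $w\in\mathfrak S_N$ as a word $w_1\cdots w_N$, so that $ws_i$ has the letters at places $i,i+1$ exchanged. Put
\[
D(w)=\{n:n+1\text{ stands to the left of }n\}\,,\qquad \alpha(w)_i=\lambda\bigl(D(w)\bigr)_{w_i}\,.
\]
Then $w^{\alpha(w)}=w$, and $|\alpha(w)|$ is the sum of the elements of $D(w)$.

\begin{lemma}[\cite{GS84}]\label{lem:GS}
Modulo $\cI$ each monomial $z^\beta$ is an integer combination of the $z^{\alpha(w)}$ with $\alpha(w)\preceq\beta$. In particular the $z^{\alpha(w)}$ form a basis of $\Lambda$.
\end{lemma}

\begin{proof}
Let $w=w^\beta$. Since $\beta^+_n>\beta^+_{n+1}$ for $n\in D(w)$, the difference $\beta^+-\lambda(D(w))$ is a partition. Multiply $z^{\alpha(w)}$ by one factor $e_k(z)$ for each of its columns, $k$ being the length of the column. The product is $z^\beta$ plus lower monomials, and it equals $0$ or $\pm z^{\alpha(w)}$ modulo $\cI$. Now use induction.
\end{proof}

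The following normalisation is what makes the grading of \S\ref{s:grading} visible. For $i<j$ put
\[
c_{ij}(w)=\#\{n\in D(w):i\le n<j\}-\ind_{j\text{ stands to the left of }i}\,,
\]
so that $c_{i,i+1}(w)=0$. Define
\begin{equation}\label{eq:kappa}
\kappa(w)=\prod_{j-i\geq2}\Bigl(\frac{[j-i-1]}{q\,[j-i]}\Bigr)^{c_{ij}(w)}\,,\qquad
\delta_w=\kappa(w)^{-1}\,E_{\alpha(w)}\ \in\ \Lambda\otimes\K\,.
\end{equation}

\begin{proposition}\label{prop:seminormal}
The $\delta_w$ form a basis of $\Lambda\otimes\K$, and $\delta_{12\cdots N}=1$. With $d=w_{i+1}-w_i$,
\begin{equation}\label{eq:seminormal}
Y_i\,\delta_w=y_{w_i}\,\delta_w\,,\qquad
\Phi\,\delta_w=\pm\,\delta_{w_2\cdots w_Nw_1}\,,\qquad
(T_i+q^{-1})\,\delta_w=\frac{[d+1]}{[d]}\,(1+\sigma_i)\,\delta_w\,,
\end{equation}
where $\sigma_i\,\delta_w=\delta_{ws_i}$ if $|d|>1$ and $\sigma_i\,\delta_w=0$ if $|d|=1$.
\end{proposition}

\begin{proof}
By \eqref{eq:E} and Lemma~\ref{lem:GS} the $E_{\alpha(w)}$ are unitriangular with respect to the basis $z^{\alpha(w)}$. So they form a basis, and the $Y_i$ have simple joint spectrum.

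Move the first letter $u$ of $w$ to the end. Then $D(w)$ loses $u-1$ if $u>1$, and gains $u$ if $u<N$. The first term of $c_{ij}$ thus decreases by one if $j=u$, increases by one if $i=u$, and is otherwise unchanged. The indicator changes in the same way, so $\kappa$ is unchanged. The new exponent is $(\alpha_2,\dots,\alpha_N,\alpha_1+1)$, minus $(1,\dots,1)$ if $u=N$. As $\Phi^N=e_N(z)=\pm1$, the formula for $\Phi$ follows from \eqref{eq:KS}.

For $T_i$ there are four cases. Write $\alpha=\alpha(w)$.

If $d=1$ then $\alpha_i=\alpha_{i+1}$, and \eqref{eq:KS} applies.

If $d\le-2$ then $\alpha_i<\alpha_{i+1}$, $\alpha(ws_i)=s_i\alpha$ and $\kappa(ws_i)/\kappa(w)=[d+1]/(q\,[d])$. Again \eqref{eq:KS} applies.

If $d\geq2$, the preceding case gives $(T_i+q^{-1})\,\delta_{ws_i}=\frac{[d-1]}{[d]}(\delta_w+\delta_{ws_i})$. By the relation $(T_i-q)(T_i+q^{-1})=0$, the operator $T_i+q^{-1}$ acts on $\delta_w+\delta_{ws_i}$ by $[2]$. Subtract, and use $[2][d]=[d+1]+[d-1]$.

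If $d=-1$ then $(T_i+q^{-1})E_\alpha=qE_{s_i\alpha}$. By its $Y$-eigenvalues this is a multiple of $\delta_{ws_i}$. Its degree exceeds that of $\delta_{ws_i}$ by $w_{i+1}$, which is not a multiple of $N$. So it vanishes.
\end{proof}

For an $M$-element set $J\subset\{1,\dots,N\}$ let $w_J$ list first $J$ and then its complement, both increasingly. Then
\[
D(J)\coloneqq D(w_J)=\{1\le n<N:n\notin J,\ n+1\in J\}
\]
is a motif. When $M$ is allowed to vary, exactly $\mult(\mu)$ sets $J$ have $D(J)=\mu$. Indeed, each stretch between the pairs $\{\mu_m,\mu_m+1\}$ and the ends must meet $J$ in an initial segment. Define
\[
\delta_J=\sum_{\{w_1,\dots,w_M\}=J,\ D(w)=D(J)}\delta_w\,,
\]
and write $J'\prec J$ if $\alpha(w_{J'})\prec\alpha(w_J)$.

\begin{proposition}\label{prop:sector}
\textbf{\textup{i.}} The $\delta_J$ form a basis of $\Lambda_M\otimes\K$. On $\delta_J$ the operator $Y_1+\dots+Y_M$ acts by $\sum_{j\in J}y_j$, and $H_r$ acts by $E_r(D(J))$.

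\textbf{\textup{ii.}} The $\cO$-module $\Lambda_M$ has a basis $b_J\in\kappa(w_J)\,\delta_J+\sum_{J'\prec J}\K\,\delta_{J'}$.
\end{proposition}

\begin{proof}
\textbf{i.}~The function multiplying $s_i-1$ in \eqref{eq:T} is invertible in $\Lambda\otimes\K$. So $\Lambda_M\otimes\K$ is the subspace on which $T_i=q$ for all $i\neq M$. For such $i$, no word in $\delta_J$ has $d=-1$, and the words with $|d|>1$ come in pairs $w,ws_i$. Thus $T_i\delta_J=q\,\delta_J$ by \eqref{eq:seminormal}. The $\delta_J$ are independent and their number is $\binom NM$, so they form a basis.

The first eigenvalue is clear. For the second, represent $\delta_J$ by a combination of the polynomials $E_\alpha$ with $\alpha^+=\lambda(D(J))$, and apply the normalised Hecke symmetriser of $\mathfrak S_M\times\mathfrak S_{N-M}$. It commutes with $h_r$ and fixes $\delta_J$. We obtain a partially symmetric representative that is an eigenvector of $h_r$, and \eqref{eq:eigen} and \eqref{eq:freeze} apply.

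\textbf{ii.}~Let $b_J$ be the sum of the distinct monomials in the $\mathfrak S_M\times\mathfrak S_{N-M}$-orbit of $z^{\alpha(w_J)}$. Its highest monomial is $z^{\alpha(w_J)}$. By Lemma~\ref{lem:GS} the $b_J$ are independent modulo $\eta$, so they form a basis of $\Lambda_M$. Moreover $b_J$ equals $E_{\alpha(w_J)}$ plus a combination of lower $E_{\alpha(w)}$. It remains to note that the coefficient of $\delta_{J'}$ is that of $\delta_{w_{J'}}$.
\end{proof}

\subsection{Abelian symmetries}\label{s:charges}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
For $g\in\cO[y]$ let $K_g$ act on $\delta_J$ by $\sum_i(\lambda_i-|\mu|/N)\,g(y_i)$, where $\mu=D(J)$ and $\lambda=\lambda(\mu)$. By \eqref{eq:eigen},
\[
(q-q^{-1})\,H_r=K_{g_r}\,,\qquad g_r(y)=y\sum_{s=0}^{r-1}(-y)^s\,e_{r-1-s}(y_1,\dots,y_N)\,,
\]
and $K_{g_N}=0$. The polynomials $g_1,\dots,g_N$ form a basis of $\cO[y]/\prod_i(y-y_i)$, as $y$ is invertible in this ring. So the $\cO$-span of the $H_r$ consists of all the $K_g$.

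We have $y_i=y_j$ modulo $\eta$ if and only if $i\equiv j$. By the Chinese remainder theorem there is, for each residue $a$, a polynomial $g\in\cO[y]$ with $g(y_i)=\ind_{i\equiv a}$. Call the corresponding operator $Q_a$, and put $\cN_a=Q_a-Q_{a+1}$ for $a\not\equiv0$. Since $\lambda_n-\lambda_{n+1}=\ind_{n\in\mu}$ and $\lambda_N=0$, the eigenvalue of $\cN_a$ is \eqref{eq:charges}. Since $\sum_aQ_a=0$, the $Q_a$ are in turn rational linear combinations of the $\cN_a$.

These eigenvalues do not depend on $\eta$. By Lemma~\ref{lem:proj}, the projector onto the span of the $\delta_J$ with $D(J)$ in a given class therefore preserves $\Lambda_M$. On its image the $\cN_a$ are scalars. The eigenvalues of each $K_g$ on this image agree modulo $\eta$, because $g(y_i)$ modulo $\eta$ depends only on the residue of $i$. Setting $\eta=0$ gives (i) and (ii).

If $\ell>N$ then $\cN_a(\mu)=\ind_{a\in\mu}$ for $1\le a<N$. So each class is a single motif, and $H_r$ is a scalar on each summand already over $\cO$.
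\end{proof}

\subsection{The grading}\label{s:grading}
Let $\ell$ be finite. Call a vector \emph{homogeneous of degree $k$} if it lies in $\eta^k\sum_w\C\,\delta_w$. This is unrelated to the polynomial degree. Call an operator \emph{homogeneous} if its matrix in the basis $\delta_w$ is a power of $\eta$ times a complex matrix.

\begin{proposition}\label{prop:graded}
The homogeneous components of any element of $\Lambda$ lie in $\Lambda$. The same holds for $\Lambda_M$.
\end{proposition}

\begin{proof}
An operator that preserves a free $\cO$-module of finite rank and has its eigenvalues in $\eta\cO$ is nilpotent modulo $\eta$. Power series in commuting operators of this kind therefore converge and preserve the module. We use this several times.

We first construct homogeneous operators that preserve $\Lambda$. One is $\Phi$. For $\mathbf a\in(\mathbb Z/\ell\mathbb Z)^N$ let $1_{\mathbf a}$ project onto the span of the $\delta_w$ with $w_i\equiv a_i$ for all $i$. It preserves $\Lambda$, by Lemma~\ref{lem:proj} applied to the $Y_i$. Next define $x_i\,\delta_w=\eta\,w_i\,\delta_w$. On the image of $1_{\mathbf a}$ we have
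\begin{equation}\label{eq:Yx}
Y_i=q^{N+1}\,t_0^{-a_i}\,\mathrm e^{-2x_i}\,.
\end{equation}
Taking the logarithm shows that $x_i$ preserves $\Lambda$.

Finally put $u=x_{i+1}-x_i$, which has eigenvalue $\eta d$, and $a=a_{i+1}-a_i$. On the image of $1_{\mathbf a}$,
\[
\frac{[d+1]}{[d]}=q\,\frac{1-t_0^{-a-1}\,\mathrm e^{-2(u+\eta)}}{1-t_0^{-a}\,\mathrm e^{-2u}}
=\frac{(u+\eta)^{\ind_{a\equiv-1}}}{u^{\ind_{a\equiv0}}}\;G_a(u,\eta)\,,
\]
where $G_a$ is an invertible element of $\C[[u,\eta]]$. By \eqref{eq:seminormal},
\begin{equation}\label{eq:psi}
\psi_{i,\mathbf a}\coloneqq(T_i+q^{-1})\,G_a(u,\eta)^{-1}\,1_{\mathbf a}
=(1+\sigma_i)\,\frac{(u+\eta)^{\ind_{a\equiv-1}}}{u^{\ind_{a\equiv0}}}\;1_{\mathbf a}\,.
\end{equation}
The first expression preserves $\Lambda$, and the second is homogeneous.

Let $\Lambda'\subset\Lambda$ be the $\cO$-span of the vectors obtained from $1=\delta_{12\cdots N}$ by repeatedly applying $\Phi$, $1_{\mathbf a}$, $x_i$ and $\psi_{i,\mathbf a}$. These vectors are homogeneous, so $\Lambda'$ contains the homogeneous components of its elements. By \eqref{eq:Yx} and \eqref{eq:psi} it is stable under $Y_i^{\pm1}$ and $T_i$, and hence under $T_i^{-1}=T_i-q+q^{-1}$. It is then stable under $\pi^{-1}=Y_1^{-1}T_1\cdots T_{N-1}$, under $z_N=\Phi\,\pi^{-1}$, and under $z_i=T_i^{-1}z_{i+1}T_i^{-1}$. As it contains $1$, it equals $\Lambda$.

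The statement for $\Lambda_M=\Lambda\cap\sum_J\K\,\delta_J$ follows because the $\delta_J$ are homogeneous of degree zero.
\end{proof}

\subsection{Jordan blocks: upper bounds}\label{s:upper}
We keep $\ell$ finite. Put $m_a(J)=\#\{j\in J:j\equiv a\}$.

\begin{definition}
A \emph{cell} consists of all $J$ with given numbers $m_a(J)$ and with $D(J)$ in a given class. We also put
\[
U(J)=\#\{(i,j)\in J\times J:\ i<j,\ j-i\equiv1\}\,.
\]
\end{definition}

The projector that fixes the $m_a(J)$ is a sum of operators $1_{\mathbf a}$, so it preserves $\Lambda_M$. By \S\ref{s:charges} the same is then true of the projector onto the span of the $\delta_J$ in a cell.

\begin{lemma}\label{lem:val}
Let $v(J)$ be the valuation of $\kappa(w_J)$. Then $v(J)-U(J)$ is constant on each cell.
\end{lemma}

\begin{proof}
Put $\chi(d)=\ind_{d\equiv1}-\ind_{d\equiv0}$, so that $\sum_{d=1}^n\chi(d)=\ind_{n\not\equiv0}$. By \eqref{eq:kappa} and $c_{i,i+1}=0$ we have $v(J)=\sum_{i<j}c_{ij}(w_J)\,\chi(j-i)$. For $i<j$, the letter $j$ stands to the left of $i$ in $w_J$ exactly when $j\in J$ and $i\notin J$. Therefore
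\[
v(J)=\sum_{n\in D(J)}\ \sum_{i\le n<j}\chi(j-i)\;-\;\sum_{j\in J}\ \sum_{i<j}\chi(j-i)\;+\sum_{\substack{i,j\in J\\ i<j}}\chi(j-i)\,.
\]
The second sum is $M-m_1(J)$, and the third is $U(J)-\sum_a\binom{m_a(J)}2$. In the first, let $a,\rho\in\{1,\dots,\ell\}$ be the residues of $n$ and $N$. The inner sum equals
\[
\sum_{i=1}^n\bigl(\ind_{i\not\equiv N}-\ind_{i\not\equiv n}\bigr)=\#\{i\le n:i\equiv n\}-\#\{i\le n:i\equiv N\}=\ind_{a<\rho}\,.
\]
So the first sum is $\sum_{a=1}^{\rho-1}\cN_a(D(J))$, which depends only on the class.
\end{proof}

\begin{proposition}\label{prop:upper}
On the summand of $\cH_M$ belonging to a cell, the Jordan blocks of any polynomial in the $H_r$ have size at most $1+\max U-\min U$, with the extrema taken over the cell.
\end{proposition}

\begin{proof}
Project $b_J$ onto the cell of $J$ and take the homogeneous component of degree $v(J)$. By Proposition~\ref{prop:graded} the result lies in $\Lambda_M$. It has the form $\eta^{v(J)}g_J$, where $g_J$ is a complex combination of the $\delta_{J'}$ with $J'\preceq J$ in the same cell, and the coefficient of $\delta_J$ is nonzero. In the basis $\delta_J$, the determinants of the two families $\eta^{v(J)}g_J$ and $b_J$ have the same valuation. So the $\eta^{v(J)}g_J$ also form a basis of $\Lambda_M$.

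Fix a cell. Let $\Gamma\subset\Lambda_M$ be its summand, and $\Gamma_0$ the $\cO$-span of its $\delta_J$, which is also that of its $g_J$. Then
\[
\eta^{\max v}\,\Gamma_0\subset\Gamma\subset\eta^{\min v}\,\Gamma_0\,.
\]
Let $X$ be a complex polynomial in the $H_r$. By \S\ref{s:charges} its eigenvalues on the cell all reduce to one number $X_0$, so $(X-X_0)\Gamma_0\subset\eta\Gamma_0$. For $n=1+\max v-\min v$ we obtain
\[
(X-X_0)^n\,\Gamma\subset\eta^{1+\max v}\,\Gamma_0\subset\eta\,\Gamma\,.
\]
Now apply Lemma~\ref{lem:val}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:blocks}]
The pairs counted by $U(J)$ are the edges of a graph on $J$. A triangle $i<j<k$ would give $2\equiv1$, so there are none. By Mantel's theorem a triangle-free graph on $M$ vertices has at most $\lfloor M^2/4\rfloor$ edges. This proves~(i).

For \eqref{eq:uniform} let
\begin{equation}\label{eq:B}
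B=\sum_{k\geq1}\max(N-1-k\ell,0)\,,\qquad\text{so that}\qquad
\tfrac12\,\tfrac{(N-1)(N-1-\ell)}{\ell}\le B\le\tfrac{(N-1)(N-1-\ell)}{\ell}\,.
\end{equation}
The upper estimate is termwise. The lower one follows by convexity, as $B$ counts the congruent pairs in $\{0,\dots,N-2\}$. At most $B$ of the pairs counted by $U(J)$ have $j-i>1$. For $a\not\equiv0,N$ the number of pairs $\{n,n+1\}\subset J$ with $n\equiv a$ is $m_{a+1}(J)-\cN_a(D(J))$, which is constant on a cell. For $a\equiv0$ and $a\equiv N$ it is at most $\lfloor(N-1)/\ell\rfloor$, which is at most $B$ when $N\geq\ell+2$. So $U$ varies by at most $3B$ on a cell.

For \eqref{eq:asymp} write $\ind_{i\in J}=\frac12+\xi_i$ with $\xi_i=\pm\frac12$, and put $S_a(x)=\sum_{i\equiv a}\operatorname{sgn}(x-i)\,\xi_i$. Then
\[
2\,U(J)-\sum_am_a(J)\,m_{a+1}(J)=\sum_{j\equiv i+1}\operatorname{sgn}(j-i)\,(\tfrac12+\xi_i)(\tfrac12+\xi_j)
=\mathrm{const}+\sum_j\xi_j\,S_{j-1}(j)+O(N)\,,
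\]
because the terms linear in $\xi$ have bounded coefficients. For $x<x'$ we have
\[
|S_a(x)-S_a(x')|\le\frac{x'-x}\ell+O(1)\,,\qquad |S_a(x)+S_a(x')|\le\frac{N-(x'-x)}\ell+O(1)\,.
\]
If $x'-x=N/2+O(1)$ this gives $|S_a(x)|+|S_a(x')|\le N/(2\ell)+O(1)$. Pair up the $j$ of each residue in this way, with at most one left over. We find $\bigl|\sum_j\xi_jS_{j-1}(j)\bigr|\le N^2/(8\ell)+O(N)$. So $U$ varies by at most $N^2/(8\ell)+O(N)$ on a cell.
\end{proof}

\subsection{Explicit eigenvectors}\label{s:vectors}
The Macdonald operators with parameters $(t,t^2)$ preserve symmetric polynomials with coefficients in $\cO$. Suitably normalised, they act on $P[\mu]$ by $e_r(t^{\mu_1},\dots,t^{\mu_M})$ \cite[\S VI.3--4]{Mac95}. Lemma~\ref{lem:proj}, applied in each degree, gives:
\begin{equation}\label{eq:resproj}
\parbox{0.8\textwidth}{the projector onto the span of the $P[\mu]$ with a given multiset of residues preserves symmetric polynomials with coefficients in $\cO$.}
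\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
Suppose $\iota(g)=0$ at $\eta=0$. By Lemma~\ref{lem:Ev}, $\Delta g$ vanishes at all $M$-tuples of distinct $N$th roots of unity. Since $t_0^N\neq1$, the factor $\Delta$ vanishes at none of them. Hence $g\prod_{m<n}(z_m-z_n)$ vanishes at all $M$-tuples of $N$th roots of unity. Its degree in each variable is less than $N$, so $g=0$. It follows that
\begin{equation}\label{eq:sat}
\iota(W_M\otimes\cO)=\iota(W_M\otimes\K)\cap\Lambda_M\,.
\end{equation}

The sums $\sum_{j\in J}y_j$ are pairwise distinct in $\K$. So \eqref{eq:reduction} and Proposition~\ref{prop:sector} show that $\iota(P[\mu])$ is a multiple of $\delta_J$ with $J=\{\mu_1+1,\dots,\mu_M+1\}$. Here $D(J)=\mu\setminus\{0\}$. Therefore
\begin{equation}\label{eq:HP}
H_r\,\iota(P[\mu])=\Bigl(\sum_m\varepsilon_r(\mu_m)\Bigr)\,\iota(P[\mu])\,,\qquad \varepsilon_r(0)=0\,.
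\end{equation}
Thus $H_r$ preserves \eqref{eq:sat}. Since $\mathcal DP[\mu]=\sum_mt^{-\mu_m}P[\mu]$ and $\deg P[\mu]=|\mu|-M(M-1)$, equation \eqref{eq:intertwine} holds over $\K$. Both sides are regular at $\eta=0$, which proves (i).

If $\ell>N$ then a subset of $\{0,\dots,N-1\}$ is determined by its residues. So $P[\mu]$ is the image of its leading monomial symmetric polynomial under a projector from \eqref{eq:resproj}. It is therefore regular at $\eta=0$. It is monic, so (ii) follows from (i) and \eqref{eq:HP}.
\end{proof}

\subsection{Jordan blocks: lower bounds}\label{s:lower}

\begin{proposition}\label{prop:lower}
Let $3\le\ell<\infty$. Let $\mu\subset\{0,\dots,N-2\}$ have $M$ elements, no two of which differ by $\pm1$ or $\pm2$ modulo $\ell$. Let $M_a$ be the number of elements of residue $a$, and put
\[
R=\sum_a\lfloor M_a^2/4\rfloor\,.
\]
Then $\HL$ and $\HR$ have a Jordan block of size at least $R+1$ on $\cH_M$. So does $\HF$, provided $t_0^{N-2a-1}\neq-1$ whenever $M_a>0$.
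\end{proposition}

\begin{proof}
Let $H$ be the Hamiltonian in question and $\varepsilon$ its dispersion. By Theorem~\ref{thm:vectors} we may regard $H$ as an operator on $W_M\otimes\cO$, and it suffices to find the block there at $\eta=0$.

\emph{Step i. Two Pieri moves.} For $I\subset\mu$ let $\mu^I$ be obtained by adding $1$ to the elements of $I$. With $e_k=e_k(z_1,\dots,z_M)$, the Pieri rule \cite[VI (6.23)--(6.24)]{Mac95} at the parameters $(t,t^2)$ reads
\begin{equation}\label{eq:Pieri}
e_k\,P[\mu]=\sum_{\#I=k}\ \prod_{\substack{i\in I,\ j\in\mu\setminus I\\ i<j}}\frac{[j-i-2]\,[j-i+1]}{[j-i]\,[j-i-1]}\ P[\mu^I]\,.
\end{equation}
Put $k_a=\lfloor M_a/2\rfloor$ and $k=\sum_ak_a$, so that $R=\sum_ak_a(M_a-k_a)$. Call $I$ \emph{balanced} if it has $k_a$ elements of each residue $a$. By hypothesis the triples $\{a,a+1,a+2\}$ with $M_a>0$ are disjoint. So the residues of $\mu^I$ determine whether $I$ is balanced, and a projector $\Pi$ from \eqref{eq:resproj} selects the balanced terms of \eqref{eq:Pieri}. Let $\Pi'$ be the projector for the residues of $\mu+1$. For the same reason, $\Pi'$ keeps only one term of $e_{M-k}P[\mu^I]$: the multiple of $P[\mu+1]=e_MP[\mu]$.

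Write $\cE_I=\sum_{n\in\mu^I}\varepsilon(n)$. Multiplying the two Pieri coefficients gives, for any $\cE\in\cO$,
\begin{equation}\label{eq:twice}
\Pi'\,e_{M-k}\,(H-\cE)^R\,\Pi\,e_k\,P[\mu]=C\,e_M\,P[\mu]\,,
\end{equation}
where
\begin{equation}\label{eq:C}
C=\sum_{I\text{ balanced}}(\cE_I-\cE)^R\prod_{i\in I,\ j\in\mu\setminus I}\frac{[i-j+2]\,[i-j-1]}{[i-j]\,[i-j+1]}\,.
\end{equation}
Here $H$ is applied only to elements of $W_M\otimes\K$, because $\mu^I\subset\{0,\dots,N-1\}$.

\emph{Step ii. Expansion in $\eta$.} By \eqref{eq:disp},
\[
\varepsilon^{\mathrm L}(n+1)-\varepsilon^{\mathrm L}(n)=\frac{q^{N-1}\,t_0^{-n}\,\mathrm e^{-2n\eta}-[N]/N}{q-q^{-1}}\,,
\]
and similarly for $\varepsilon^{\mathrm R}$. We can therefore choose $\cE$, independent of the balanced set $I$, with
\[
\cE_I-\cE=\eta\sum_a\gamma_a\sum_{i\in I,\ i\equiv a}i\;+\;O(\eta^2)\,.
\]
For $\HL$ and $\HR$ we have $\gamma_a=-2\,q_0^{\pm(N-2a-1)}/(q_0-q_0^{-1})$, and for $\HF$ we have the mean of these. Under our hypotheses $\gamma_a\neq0$ whenever $M_a>0$.

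In \eqref{eq:C}, a factor with $i\not\equiv j$ is a unit whose value at $\eta=0$ depends only on the residues of $i$ and $j$. The product of these values is the same for all balanced $I$. There are $R$ factors with $i\equiv j$, each equal to
\[
-\frac{t_0-t_0^{-1}}{2\,\eta\,(i-j)}+O(1)\,.
\]
Since $\ell\geq3$ we have $t_0\neq t_0^{-1}$. So $C\in\cO$, and its value at $\eta=0$ is a nonzero multiple of
\begin{equation}\label{eq:sum}
\sum_{I\text{ balanced}}\Bigl(\sum_a\gamma_a\sum_{i\in I,\ i\equiv a}i\Bigr)^{\!R}\prod_{\substack{i\in I,\ j\in\mu\setminus I\\ i\equiv j}}\frac1{i-j}\,.
\end{equation}

\emph{Step iii. Grassmannians.} For distinct numbers $x_1,\dots,x_m$ one has the classical identity
\begin{equation}\label{eq:Gr}
\sum_{\substack{I\subset\{1,\dots,m\}\\ \#I=k}}\frac{\bigl(\sum_{i\in I}x_i\bigr)^n}{\prod_{i\in I,\,j\notin I}(x_i-x_j)}=
\begin{cases}0&\text{if }n<k(m-k)\,,\\ f_{k,m}&\text{if }n=k(m-k)\,.\end{cases}
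\end{equation}
Here $f_{k,m}>0$ is the number of standard tableaux on a $k\times(m-k)$ rectangle, which is the degree of the Grassmannian. To see this, expand the numerator in Schur polynomials $s_\lambda$ of the $x_i$, $i\in I$. By Laplace expansion, $s_\lambda$ contributes the alternant with exponents $\lambda_1+k-1,\dots,\lambda_k,m-k-1,\dots,0$, divided by the Vandermonde determinant. For $|\lambda|\le k(m-k)$ this is $1$ if $\lambda$ is the rectangle and $0$ otherwise.

Expand the power in \eqref{eq:sum} multinomially, so that the sum over $I$ factorises over the residues. The exponents add up to $R$. By \eqref{eq:Gr} only the term with exponents $R_a=k_a(M_a-k_a)$ survives. Hence \eqref{eq:sum} equals
\[
R!\prod_{a:\,M_a>0}\frac{\gamma_a^{R_a}\,f_{k_a,M_a}}{R_a!}\neq0\,,
\]
and $C$ is a unit.

\emph{Step iv. The Jordan chain.} Rescale $P[\mu]$ by a power of $\eta$ to get a polynomial $P$ that is regular and nonzero at $\eta=0$. Put $x=\Pi\,e_kP\in W_M\otimes\cO$. By \eqref{eq:resproj} and \eqref{eq:twice}, $(H-\cE)^Rx$ is nonzero at $\eta=0$. On the other hand $\prod_I(H-\cE_I)\,x=0$, with $I$ running over the balanced sets, and $\cE_I=\cE$ at $\eta=0$. So $x$ generates a Jordan chain of length at least $R+1$.
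\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:blocks}]
For (ii) take $\mu=\{0,\ell,\dots,(M-1)\ell\}$. This works except for $\HF$ when $t_0^{N-1}=-1$. In that case $N\neq\ell(M-1)+2$, because $t_0\neq-1$. We may then shift $\mu$ up by one, and $t_0^{N-3}\neq-1$ because $t_0^2\neq1$.

For (iii) let $\mu$ consist of all elements of $\{0,\dots,N-2\}$ with residue in $\{0,3,\dots,3\lfloor\ell/3\rfloor-3\}$. This gives the lower bound in \eqref{eq:asymp} at once. The number of elements of $\{0,\dots,N-2\}$ of residue $a$ does not increase as $a$ runs from $0$ to $\ell-1$. Each chosen residue is followed by at most four unchosen ones. So $\sum_a\binom{M_a}2\geq B/5$, and $\lfloor M_a^2/4\rfloor\geq\frac12\binom{M_a}2$ gives $R\geq B/10$. Now use \eqref{eq:B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
The case $\ell>N$ is Theorem~\ref{thm:classes}(iii). For $\ell=2$ we have $U(J)=m_0(J)\,m_1(J)$, which is constant on cells. So all blocks have size one by Proposition~\ref{prop:upper}. For $3\le\ell\le N-2$ apply Theorem~\ref{thm:blocks}(ii) with $M=2$.

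There remains $N=\ell+1\geq4$. Take $M=2$, and let $H$ be any of the three Hamiltonians. The covector
\[
\varphi=\sum_{i<j}q^{i+j-3}\,\langle\{i,j\}|
\]
satisfies $\varphi\,e^{\mathrm{sp}}_i=0$ for all $i$. Hence $\varphi\,\check R_i(u)=\varphi$ and $\varphi\,H=0$. The energy of a nonempty motif is a nonzero element of $\K$, being positive at $q=1$. So $\varphi$ kills every $\delta_J$ except $\delta_{\{1,2\}}=1$. On the latter it takes the value
\[
\varphi(1)=\sum_{i<j}t^{i+j-3}=t^{N-2}\,\frac{[N]\,[N-1]}{[2]}\,.
\]
Only $\{1,2\}$ and $\{2,N\}$ have residues $1,2$. Choose $x\in\Lambda_2$ with $\varphi(x)=1$ and project it onto these residues. This does not change $\varphi(x)$, so $x-\varphi(1)^{-1}\cdot1$ is now a multiple of $\delta_{\{2,N\}}$. The latter has motif $\{1,N-1\}$, and energy $[N-1]$ by \eqref{eq:disp}. Therefore
\[
H\,x=[N-1]\,x-t^{2-N}\,\frac{[2]}{[N]}\cdot1\,,\qquad H\cdot1=0\,.
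\]
At $\eta=0$ we have $[N-1]=0$, while $[2]$ and $[N]$ are nonzero. This is a Jordan block of size two.
\end{proof}

\subsection{The singular values of $q$}\label{s:poles}
Finally suppose that $t_0^N=1$ and $t_0\neq1$. The map $\Ev$ is then invertible over $\K$, though not in general over $\cO$. The operators $h_r$ preserve polynomials with coefficients in $\cO$. By \eqref{eq:freeze} the conjugates $\Ev^{-1}H_r\Ev$ therefore preserve $\Lambda_M$ and have finite limits at $q_0$. This regularisation retains the energies, unlike the rescaling used in \cite{BLS24}.

\begin{proposition}
Theorems~\ref{thm:classes} and~\ref{thm:blocks} hold for these limits when $\ell\mid N$.
\end{proposition}

\begin{proof}
In \S\S\ref{s:basis}--\ref{s:upper} we worked on $\Lambda_M$ and did not use $\ell\nmid N$. For the lower bounds, note that $t_0^{N-1}\neq-1$ as $\ell\geq3$, so no shift of $\mu$ is needed. The sets $\mu$ chosen above then lie in $\{0,\dots,N-3\}$. All polynomials in \eqref{eq:twice} thus belong to $W_M\otimes\K$, which $g\mapsto\Delta g$ embeds in $\Lambda_M\otimes\K$. There $\Pi$ and $\Pi'$ become projectors fixing the numbers $m_a(J)$. They preserve $\Lambda_M$, as does multiplication by $e_k$ and $e_{M-k}$, and $e_M$ is invertible in $\Lambda_M$. Rescale $\Delta P[\mu]$ to lie in $\Lambda_M\setminus\eta\Lambda_M$. Step~iv of the proof of Proposition~\ref{prop:lower} now applies in $\Lambda_M$.
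\end{proof}

\end{document}
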